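\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The distributive law holds for Maltsev conditions of height one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\MS}{\Sigma_{\square}}
\newcommand{\seq}{\mathsf{eq}}
\newcommand{\scl}{\mathsf{cl}}
\newcommand{\sexit}{\mathsf{exit}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
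\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that the interpretability types defined by identities of height one form a distributive lattice. So do the strong linear idempotent Maltsev conditions, when they are compared on locally finite varieties. In these lattices a filter is therefore prime exactly when it is indecomposable. We also prove that every computably enumerable join-semilattice embeds into the lattice of strong Maltsev conditions of height one. This rests on a technical result which replaces an enumerable family of conditions by a single finite one.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 08B05, 03C05, 06D05, 03D45.
\end{abstract}

\section{Introduction}

Varieties, ordered by interpretability, give rise to the lattice $\LL$ of Neumann \cite{Ne74} and of Garc\'{\i}a and Taylor \cite{GT84}. A Maltsev condition determines a filter of $\LL$. We refer to \cite{GT84} for the background.

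Two questions can be asked about such a filter. It is \emph{prime} if it contains a join only when it contains one of the joinands. It is \emph{indecomposable} if it is not the intersection of two larger filters. A prime filter is indecomposable, but lattice theory gives no converse in $\LL$, which is not even modular \cite{GT84}.

These questions have mostly been studied one filter at a time. Bentz and Sequeira \cite{BS14}, using the derivatives of \cite{DKS12,Fr13}, showed that three filters are prime among linear idempotent varieties: those of congruence modularity, of nontrivial congruence identities, and of $n$-permutability for some $n$. Their results were extended to linear varieties and to idempotent varieties; see \cite{BOP18,Op18}. In the whole of $\LL$, the filters of permutable, of Taylor and of Hobby--McKenzie varieties are prime \cite{GMZ22,BGMZ24a,BGMZ24b}, while that of $n$-permutable varieties is not prime for $n\ge 5$ \cite{GMZ20}.

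Here we study the laws that govern all joins of such conditions at once. An identity is \emph{linear} if each side has at most one operation symbol, and of \emph{height one} if each side has exactly one. Our main result is the following.

\begin{theorem}\label{thm:dist}
The interpretability types of varieties axiomatized by identities of height one form a distributive lattice, whose join is the join of $\LL$. The types given by finite sets of such identities form a sublattice $\HH$.
\end{theorem}

The classical Maltsev conditions are linear and idempotent. For locally finite varieties we obtain the same conclusion for them.

\begin{theorem}\label{thm:lf}
The finite sets of linear idempotent identities, ordered by implication on locally finite varieties, form a distributive lattice $\HH_{\lf}$.
\end{theorem}

In both settings, then, a condition that follows from the conjunction of $\Gamma$ and $\Delta$ is \emph{equivalent} to the conjunction of a consequence of $\Gamma$ and a consequence of $\Delta$. The two questions above become the same question.

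\begin{corollary}\label{cor:prime}
A proper filter of $\HH$, or of $\HH_{\lf}$, is prime if and only if it is indecomposable. Every proper filter is an intersection of prime filters.
\end{corollary}

Distributivity was known for the fragment given by cyclic loop conditions on finite sets, through the classification of Bodirsky, Starke and Vucaj \cite{BSV21}. Our proof classifies nothing. It uses an exponential construction for algebras, modelled on the exponential of graphs (see \cite{HN04}).

The primeness results of \cite{BS14,BOP18,Op18} might suggest that joins of linear conditions have few unexpected consequences. Our last theorem shows that they realize every pattern which is not excluded by computability. A \emph{computably enumerable (c.e.) join-semilattice} is a c.e.\ quasi-order $\preceq$ on $\N$ with a computable operation $\vee$ giving least upper bounds. Since one can search for terms and for proofs of identities, $\HH$ is itself of this kind.

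\begin{theorem}\label{thm:univ}
For every c.e.\ join-semilattice $(\N,\preceq,\vee)$ there is a computable sequence of finite sets of height one identities, axiomatizing varieties $\V_0,\V_1,\dots$, such that
\begin{itemize}
\item[(i)] $\V_k$ is interpretable in $\V_n$ if and only if $k\preceq n$;
\item[(ii)] $\V_{i\vee j}$ has the same interpretability type as $\V_i\vee\V_j$.
\end{itemize}
\end{theorem}

In particular, every c.e.\ quasi-order embeds computably into $\HH$: apply the theorem to the join-semilattice that it freely generates. Earlier encodings of computation, for nonlinear identities \cite{Mc76} and for polymorphisms of promise constraint problems \cite{La25}, were aimed at undecidability rather than at embeddings.

The proof of Theorem~\ref{thm:univ} borrows three ideas from quantum information. The magic square is due to Mermin \cite{Me90} and Peres \cite{Pe90}. The composition of projective measurements by tensor products is the quantum monad of \cite{ABSZ17}; see \cite{Ci24} for its relation to height one identities. Slofstra \cite{Sl19} used constraint systems to express conjugacy, and through it computation, in finite dimension. What we must add is that, when the computation ends, the constraints are solved by \emph{terms}, in every variety under consideration.

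Section~\ref{sec:notation} fixes the notation. Theorems~\ref{thm:dist}, \ref{thm:lf} and \ref{thm:univ} are proved in Sections~\ref{sec:dist}, \ref{sec:lf} and \ref{sec:joins}, respectively. The last of these proofs depends on a technical lemma, to which Section~\ref{sec:fold} is devoted.

\section{Definitions and notations}\label{sec:notation}

Signatures have no nullary symbols. A variety, or an algebra, \emph{realizes} a set of identities if the operation symbols can be replaced by terms so that the identities hold. We write $\Gamma\vdash\Psi$ if every variety realizing $\Gamma$ realizes $\Psi$. This says that the variety axiomatized by $\Psi$ is interpretable in the one axiomatized by $\Gamma$. We write $\Gamma\vdash_{\lf}\Psi$ if the implication holds for locally finite varieties. We call $\Gamma$ and $\Psi$ \emph{equivalent} if $\Gamma\vdash\Psi$ and $\Psi\vdash\Gamma$.

By $\Gamma\sqcup\Delta$ we mean the union of $\Gamma$ and $\Delta$, taken with disjoint sets of symbols. It is their join with respect to both $\vdash$ and $\vdash_{\lf}$.

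We index the variables of a term by a finite nonempty set. If $t$ has variables indexed by $B$ and $\pi\colon B\to D$, then $\pi t$ is the term $t(x_{\pi(b)}:b\in B)$, with variables indexed by $D$. The \emph{trace} of $t$ is $t(x,\dots,x)$.

\begin{defn}
A \emph{condition} consists of a nonempty set of symbols $f$, each with a finite nonempty index set $D_f$, and a set of identities of the form $f\approx\pi g$, where $\pi\colon D_g\to D_f$. It is \emph{finite} if it has finitely many symbols.
\end{defn}

Every set of height one identities is equivalent to a condition: replace $\pi f\approx\rho g$ by $h\approx\pi f$ and $h\approx\rho g$, with $h$ a new symbol. This preserves finiteness.

Some conditions are more easily given by constraints. Take a finite set of \emph{unknowns} $v$, each with a finite nonempty \emph{domain} $D_v$. A \emph{constraint} is a list of unknowns $v_1,\dots,v_k$ with a nonempty relation $R\subseteq D_{v_1}\times\dots\times D_{v_k}$. We regard the unknowns as symbols. The constraint stands for a further symbol $C$, with $D_C=R$, and for the identities $v_i\approx \mathrm{pr}_i\, C$. A term realizing $C$ is called a \emph{witness}.

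The \emph{free constraint} on $(v,w)$ has the relation $D_v\times D_w$. A \emph{clause} is a constraint on three unknowns with domain $\{0,1\}$, whose relation is $\{100,010,001\}$.

\begin{example}\label{ex:square}
The \emph{magic square} $\MS$ has nine unknowns with domain $\{+1,-1\}$, arranged in a $3\times3$ array, and six constraints. They require that each row and the first two columns have product $+1$, and that the last column have product $-1$. After eliminating the unknowns, $\MS$ consists of nine identities in six quaternary symbols, one of which is $r_1(x,y,y,x)\approx c_3(y,y,x,x)$. In any realization of $\MS$ all the terms have the same trace.
\end{example}

\begin{defn}
Let $H$ be a nonzero finite-dimensional vector space over a field $K$. A \emph{representation} of a finite condition on $H$ assigns to each symbol $f$ a family $(P_f(a))_{a\in D_f}$ of pairwise orthogonal idempotent linear maps with sum $1$. For every identity $f\approx\pi g$ we require that
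$$P_f(a)=\sum_{\pi(b)=a}P_g(b).$$
\end{defn}

For a constraint, this says that the idempotents attached to $v_1,\dots,v_k$ commute and that $P_{v_1}(a_1)\cdots P_{v_k}(a_k)=0$ whenever $(a_1,\dots,a_k)\notin R$. For a clause, it says that the three idempotents $P_{v_i}(1)$ are pairwise orthogonal and have sum $1$.

\begin{example}\label{ex:pauli}
Let $\operatorname{char}K\neq2$. A representation of $\MS$ amounts to nine involutions $M_{ij}=P_{ij}(+1)-P_{ij}(-1)$ which commute within each row and column and have the prescribed products. With $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, one of dimension $4$ is
$$\begin{matrix}
X\otimes1&1\otimes X&X\otimes X\\
1\otimes Z&Z\otimes 1&Z\otimes Z\\
X\otimes Z&Z\otimes X&XZ\otimes ZX.
\end{matrix}$$
In every representation, the last row and the last column give
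$$M_{11}M_{21}M_{12}M_{22}=M_{33}=-M_{11}M_{12}M_{21}M_{22}.$$
Hence $M_{12}$ and $M_{21}$ anticommute.
\end{example}

\section{Distributivity}\label{sec:dist}

We first describe the meet. It differs from the meet in $\LL$, which is axiomatized with nonlinear identities.

\begin{defn}
Let $\Gamma$ and $\Delta$ be conditions. The condition $\Gamma\sqcap\Delta$ has a symbol $(f,g)$ for each symbol $f$ of $\Gamma$ and each symbol $g$ of $\Delta$. Its index set is the disjoint union $D_f\sqcup D_g$. The identities are
\begin{align*}
(f,g)&\approx(\pi\sqcup\id)(f',g)&&\text{for $f\approx\pi f'$ in $\Gamma$},\\
(f,g)&\approx(\id\sqcup\rho)(f,g')&&\text{for $g\approx\rho g'$ in $\Delta$}.
\end{align*}
\end{defn}

\begin{example}
If $\Gamma$ describes a commutative binary term and $\Delta$ a cyclic ternary term, then $\Gamma\sqcap\Delta$ describes a term with
$$h(x_1,x_2;y_1,y_2,y_3)\approx h(x_2,x_1;y_1,y_2,y_3)\approx h(x_1,x_2;y_2,y_3,y_1).$$
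\end{example}

\begin{lemma}\label{lem:easy}
The conditions $\Gamma\sqcap\Delta$ and $\Delta\sqcap\Gamma$ are equivalent. Moreover, $\Gamma\vdash\Gamma\sqcap\Delta$ and $\Gamma\sqcap\Gamma\vdash\Gamma$.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, realize $(f,g)$ by $t_f(\bx)$, ignoring the second block of variables. For the third, put $t_f(\bx)=t_{(f,f)}(\bx;\bx)$. An identity $f\approx\pi f'$ gives $t_{(f,f)}=(\pi\sqcup\pi)t_{(f',f')}$, so $t_f=\pi t_{f'}$.
\end{proof}

The next lemma is the key to the first two theorems.

\begin{lemma}\label{lem:exp}
For every algebra $\A$ and condition $\Delta$ there is an algebra $\A^\Delta$ such that
\begin{itemize}
\item[(i)] $\A^\Delta$ realizes every set of identities that $\A$ realizes;
\item[(ii)] $\A^\Delta$ realizes a condition $\Gamma$ if and only if $\A$ realizes $\Gamma\sqcap\Delta$;
\item[(iii)] $\A^\Delta$ is finite whenever $\A$ and $\Delta$ are.
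\end{itemize}
\end{lemma}
\begin{proof}
The universe $B$ of $\A^\Delta$ consists of all families $b=(b_g)$ of \emph{arbitrary} operations $b_g\colon A^{D_g}\to A$ that satisfy the identities of $\Delta$. This gives (iii). Since the identities have height one, each $a\in A$ yields an element $\hat a\in B$ whose operations are constant with value $a$.

For a finite nonempty set $D$, a \emph{$D$-ary scheme} is a family $\alpha=(\alpha_g)$ of term operations $\alpha_g(\bx;\by)$ of $\A$, where $\bx\in A^D$ and $\by\in A^{D_g}$, such that the family $(\alpha_g(\bx;\cdot))_g$ lies in $B$ for every $\bx$. A scheme acts on $B$ by
$$\alpha(b^d:d\in D)_g(\by)=\alpha_g\bigl((b^d_g(\by))_{d\in D};\by\bigr).$$
The result lies in $B$. Indeed, if $g\approx\rho g'$ belongs to $\Delta$, then $b^d_g(\by)=b^d_{g'}(\by\circ\rho)$ and $\alpha_g(\bx;\by)=\alpha_{g'}(\bx;\by\circ\rho)$. We take these actions as the basic operations of $\A^\Delta$.

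The projections are given by schemes. The composite of $\alpha$ with schemes $\beta^d$ is given by the scheme $\alpha_g((\beta^d_g(\bx;\by))_{d};\by)$. Also, a scheme is determined by its action on the elements $\hat a$. So the term operations of $\A^\Delta$ can be identified with the schemes, and then $(\pi\alpha)_g=(\pi\sqcup\id)\alpha_g$.

It follows that schemes $\alpha^f$ realize $\Gamma$ in $\A^\Delta$ exactly when the term operations $\alpha^f_g$ realize $\Gamma\sqcap\Delta$ in $\A$. This is (ii). Finally, a term operation of $\A$ is a scheme that ignores $\by$. Such schemes act pointwise, which gives (i).
\end{proof}

We can now argue by cases. Note that the set $\Theta$ below need not be linear.

\begin{theorem}\label{thm:cases}
Let $\Theta$ be any set of identities and let $\Gamma,\Delta,\Psi$ be conditions. If $\Theta\sqcup\Gamma\vdash\Psi$ and $\Theta\sqcup\Delta\vdash\Psi$, then
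$$\Theta\sqcup(\Gamma\sqcap\Delta)\vdash\Psi.$$
For finite $\Gamma,\Delta,\Psi$, the same holds with $\vdash_{\lf}$ in place of $\vdash$.
\end{theorem}
\begin{proof}
Let $\V$ realize $\Theta$ and $\Gamma\sqcap\Delta$, and let $\A$ generate $\V$. By Lemma~\ref{lem:exp}, $\A^\Delta$ realizes $\Theta$ and $\Gamma$, hence $\Psi$. So $\A$ realizes $\Psi\sqcap\Delta$, and therefore $\Delta\sqcap\Psi$. Now $\A^\Psi$ realizes $\Theta$ and $\Delta$, hence $\Psi$. So $\A$ realizes $\Psi\sqcap\Psi$, and thus $\Psi$, by Lemma~\ref{lem:easy}.

If $\V$ is locally finite and $\Psi$ is finite, take for $\A$ the free algebra of $\V$ on $\max_f|D_f|$ generators, where $f$ ranges over the symbols of $\Psi$. Then $\V$ realizes $\Psi$ as soon as $\A$ does. The algebras $\A$, $\A^\Delta$ and $\A^\Psi$ are finite, so the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Lemma~\ref{lem:easy}, and Theorem~\ref{thm:cases} with $\Theta$ empty, show that $\Gamma\sqcap\Delta$ is the meet of $\Gamma$ and $\Delta$ among conditions. Now let $\Theta$ be a condition and take $\Psi=(\Theta\sqcup\Gamma)\sqcap(\Theta\sqcup\Delta)$. Theorem~\ref{thm:cases} gives
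$$\Theta\sqcup(\Gamma\sqcap\Delta)\vdash(\Theta\sqcup\Gamma)\sqcap(\Theta\sqcup\Delta),$$
which is the nontrivial half of the distributive law. Both operations preserve finiteness.
\end{proof}

\section{Locally finite varieties}\label{sec:lf}

Let $\Gamma^{\id}$ denote $\Gamma$ together with the identities $f(x,\dots,x)\approx x$ for all its symbols. Every finite linear idempotent set of identities is equivalent to $\Gamma^{\id}$ for some finite condition $\Gamma$. To see this, replace each side that is a variable $x$ by $u(x)$, where $u$ is a new symbol.

The following reduction is standard (compare \cite{BOP18}). We include the argument.

\begin{lemma}\label{lem:core}
For finite conditions, $\Gamma\vdash_{\lf}\Psi$ if and only if $\Gamma^{\id}\vdash_{\lf}\Psi^{\id}$.
\end{lemma}
\begin{proof}
The forward direction follows by passing to the idempotent reduct of a locally finite variety. For the converse it suffices, as in the proof of Theorem~\ref{thm:cases}, to show that a finite algebra $\A$ realizing $\Gamma$ realizes $\Psi$.

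Choose a unary term operation $e$ with smallest possible image. Replacing it by a power, assume that $e\circ e=e$. For each term operation $t$, the map $p_t(x)=e(t(x,\dots,x))$ permutes $e(A)$, and its inverse there is one of its powers. The operation $p_t^{-1}\circ e\circ t$ on $e(A)$ is idempotent. The two sides of a height one identity have the same $p_t$, so these operations realize $\Gamma^{\id}$ on $e(A)$.

Some of their composites therefore realize $\Psi$. These are restrictions of term operations $s_f$ of $\A$, and the operations $s_f(e(x_a):a\in D_f)$ realize $\Psi$ in $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
By the last sentence of Theorem~\ref{thm:cases}, the proof of Theorem~\ref{thm:dist} applies to finite conditions ordered by $\vdash_{\lf}$. By Lemma~\ref{lem:core}, the map $\Gamma\mapsto\Gamma^{\id}$ induces an isomorphism of the resulting lattice with $\HH_{\lf}$.
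\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Both statements hold in every distributive lattice. Suppose that a filter $\mathcal F$ contains $\Gamma\sqcup\Delta$ but neither joinand. Then it is the intersection of the larger filters generated by $\mathcal F\cup\{\Gamma\}$ and $\mathcal F\cup\{\Delta\}$. Conversely, a decomposable filter is never prime. The second statement is the prime filter theorem.
\end{proof}

Lemma~\ref{lem:exp} also applies to the order on clones studied in \cite{BOP18}. Write $\mathcal C\le\mathcal E$ if there is a map from $\mathcal C$ to $\mathcal E$ that preserves arities and height one identities.

\begin{corollary}
For clones $\D$ and $\mathcal E$ on finite sets there is a clone $\mathcal E^{\D}$ on a finite set such that, for every clone $\mathcal C$,
$$\mathcal C\times\D\le\mathcal E\quad\text{if and only if}\quad\mathcal C\le\mathcal E^{\D}.$$
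\end{corollary}
\begin{proof}
Let $h(\mathcal C)$ be the condition whose symbols are the members of $\mathcal C$ and whose identities are all the true equalities $f=\pi g$. Then $\mathcal C\le\mathcal E$ means that $\mathcal E$ realizes $h(\mathcal C)$. A product of two clones realizes exactly the conditions realized by both. Hence $h(\mathcal C\times\D)$ is the meet of $h(\mathcal C)$ and $h(\D)$, so it is equivalent to $h(\mathcal C)\sqcap h(\D)$.

Let $\A=(\{1,\dots,n\};\mathcal E)$, and take for $\mathcal E^{\D}$ the clone of $\A^{h(\D)}$. Its universe is finite. Indeed, viewing $\by$ as a map $D_g\to\{1,\dots,n\}$, we have $b_g(\by)=b_{\by g}(1,\dots,n)$, and $\D$ has finitely many $n$-ary members.
\end{proof}

\section{Joins}\label{sec:joins}

We shall use representations to refute implications.

\begin{lemma}\label{lem:tensor}
Let $\Gamma\vdash\Psi$ be finite conditions. If $\Gamma$ has a representation of dimension $d$ over $K$, then $\Psi$ has one of dimension $d^n$ for some $n$.
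\end{lemma}
\begin{proof}
Let $R$ be the union of the algebras $M_d(K)^{\otimes n}$, each embedded in the next by $a\mapsto a\otimes1$. Define operations on $R$ by
$$f(r_a:a\in D_f)=\sum_{a\in D_f}P_f(a)\otimes r_a.$$
They satisfy $\Gamma$, so some term operations $t_g$ satisfy $\Psi$.

Each basic operation is a unital ring homomorphism from a power of $R$ to $R$, and hence so is each $t_g$. Let $\delta_a\in R^{D_g}$ have entry $1$ at $a$ and $0$ elsewhere. The elements $t_g(\delta_a)$ are orthogonal idempotents with sum $1$. Evaluating the identities of $\Psi$ at the $\delta_a$ shows that they form a representation. Finitely many elements are involved, so they lie in one $M_d(K)^{\otimes n}$.
\end{proof}

For an odd prime $p$, let $\Pi_p$ have an unknown with domain $\{0,1\}$ for each idempotent matrix in $M_4(\Fp_p)$. It has a clause for each triple of pairwise orthogonal idempotents with sum $1$. Clearly $\Pi_p$ has a representation of dimension $4$ over $\Fp_p$.

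\begin{lemma}\label{lem:char}
If $\Pi_p$ has a representation over $K$, then $K$ has characteristic $p$.
\end{lemma}
\begin{proof}
Write $\mu(e)=P_e(1)$. The clauses show that $\mu(0)=0$, that $\mu(1)=1$, and that $\mu$ preserves orthogonality and is additive on orthogonal pairs. For $s,t\in\Fp_p$ consider the idempotents
\begin{align*}
A_s&=E_{11}+sE_{13},& C_s&=E_{11}+E_{21}+s(E_{13}+E_{23}),\\
B_t&=E_{22}+tE_{23},& D_t&=E_{22}-E_{21}+tE_{23},
\end{align*}
where the $E_{ij}$ are the matrix units. We have $A_s+B_{s+t}=C_s+D_t$, and both sums are orthogonal. Comparing $s=0$ with $s=1$ shows that $\mu(B_{t+1})-\mu(B_t)$ does not depend on $t$. Summing over $t$ gives $p\,(\mu(B_1)-\mu(B_0))=0$.

Suppose that $\operatorname{char}K\ne p$, so that $\mu(B_0)=\mu(B_1)$. Two distinct idempotents of rank one with the same image are simultaneously conjugate to $B_0$ and $B_1$. Since $\Pi_p$ is invariant under conjugation and transposition, $\mu$ agrees on any two idempotents of rank one with the same image or the same kernel. Thus
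$$\mu(E_{11})=\mu(E_{11}+E_{12})=\mu(E_{21}+E_{22})=\mu(E_{22}).$$
As $\mu(E_{11})$ and $\mu(E_{22})$ are orthogonal, both are $0$. By symmetry every $\mu(E_{ii})$ is $0$, contradicting $\mu(1)=1$.
\end{proof}

The next lemma folds an enumerable family of conditions into one finite condition, which behaves like their disjunction. Its proof is postponed to Section~\ref{sec:fold}.

\begin{lemma}\label{lem:fold}
From an algorithm enumerating a set $\D$ of finite conditions one can compute a finite condition $\Phi(\D)$ with the following properties.
\begin{itemize}
\item[(a)] $\MS\sqcup\Delta\vdash\Phi(\D)$ for every $\Delta\in\D$.
\item[(b)] Let $\operatorname{char}K\ne2$. If $\Phi(\D)$ has a representation over $K$ whose dimension $d$ is prime to $3$, then some $\Delta\in\D$ has a representation over $K$ whose dimension is less than $d$ and prime to $3$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
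Let $p_0,p_1,\dots$ be the odd primes. We want a computable sequence of finite conditions with
$$\Gamma_k=\MS\sqcup\Phi(\D_k),\qquad
\D_k=\{\Pi_{p_n}:k\preceq n\}\cup\{\Gamma_i\sqcup\Gamma_j:k\preceq i\vee j\}.$$
From $k$ and an index for any partial computable sequence $(\Gamma_i)$ we can compute an algorithm enumerating $\D_k$, and hence the condition $\MS\sqcup\Phi(\D_k)$. Kleene's recursion theorem therefore supplies a total computable sequence as required. Let $\V_k$ be axiomatized by $\Gamma_k$.

If $k\preceq i\vee j$, then $\Gamma_i\sqcup\Gamma_j\vdash\Gamma_k$, by Lemma~\ref{lem:fold}(a). Taking $i=j=n$ shows that $k\preceq n$ implies $\Gamma_n\vdash\Gamma_k$. These two facts give (ii) and one direction of (i).

Next fix $n$. We show that if $\Gamma_k$ has a representation over $\Fp_{p_n}$ of dimension $d$ prime to $3$, then $k\preceq n$. The proof is by induction on $d$, for all $k$ at once. By Lemma~\ref{lem:fold}(b), some $\Delta\in\D_k$ has a representation of smaller dimension prime to $3$. If $\Delta=\Pi_{p_m}$ with $k\preceq m$, then $m=n$ by Lemma~\ref{lem:char}. If $\Delta=\Gamma_i\sqcup\Gamma_j$ with $k\preceq i\vee j$, then $i,j\preceq n$ by induction. In both cases $k\preceq n$.

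Finally, suppose that $\Gamma_n\vdash\Gamma_k$. Since $\Pi_{p_n}\in\D_n$, we get $\MS\sqcup\Pi_{p_n}\vdash\Gamma_k$. The condition on the left has a representation of dimension $4$ over $\Fp_{p_n}$. By Lemma~\ref{lem:tensor}, $\Gamma_k$ has one whose dimension is a power of $4$. Hence $k\preceq n$.
\end{proof}

\section{Folding an enumerable family}\label{sec:fold}

In this section we prove Lemma~\ref{lem:fold}. A counter machine will list the members of $\D$ while moving on a grid, and $\Phi(\D)$ will describe one cell of that grid. In a representation, magic squares provide operators that translate the cell to all the others. In a variety, they provide terms that combine all the cells of a finite torus into one.

\subsection*{The construction}

We may assume that every $\Delta\in\D$ consists of clauses. Indeed, let $\Delta^\flat$ have an unknown $(f,S)$ for each symbol $f$ of $\Delta$ and each $S\subseteq D_f$, with the following clauses:
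\begin{itemize}
\item $((f,S_1),(f,S_2),(f,S_3))$, whenever the $S_i$ are pairwise disjoint with union $D_f$;
\item $((f,S),(g,D_g\setminus\pi^{-1}S),(g,\emptyset))$, for each identity $f\approx\pi g$ and each $S\subseteq D_f$.
\end{itemize}
Then $\Delta\vdash\Delta^\flat$: realize $(f,S)$ by $\chi_St_f$, where $\chi_S$ is the characteristic function of $S$. In a representation of $\Delta^\flat$, the first clauses make $P_{(f,S)}(1)$ vanish for $S=\emptyset$ and make it orthogonally additive in $S$. The second clauses then show that $P_f(a)=P_{(f,\{a\})}(1)$ is a representation of $\Delta$. So we can replace each $\Delta$ by $\Delta^\flat$.

Let $\Delta_0,\Delta_1,\dots$ be the given enumeration, which may be finite or empty. We take the unknowns of each $\Delta_n$ to be natural numbers.

A counter machine has counters $x_1,\dots,x_r$ and a finite set $Q$ of states. Each state carries one instruction, of one of two kinds:
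\begin{itemize}
\item $\mathrm{inc}(i,s')$: increase $x_i$ and go to $s'$;
\item $\mathrm{test}(i,s',s'')$: if $x_i=0$ go to $s'$; otherwise decrease $x_i$ and go to $s''$.
\end{itemize}
Such machines can carry out any algorithm \cite{Mi67}. We can therefore compute one, with $r\ge4$, whose infinite run from a configuration $(s_0,\mathbf0)$ is divided into stages $0,1,\dots$ as follows. In stage $n$ the machine first waits for $\Delta_n$ to be enumerated, forever if there is no such condition. It then enters
\begin{itemize}
\item a state $\seq$ with $x_1=x_2=x_3=j$, for each unknown $j$ of $\Delta_n$;
\item a state $\scl$ with $(x_1,x_2,x_3,x_4)=(j_1,j_2,j_3,n)$, for each clause $(j_1,j_2,j_3)$ of $\Delta_n$;
\item a state $\sexit$ with $x_4=n$. This is the last configuration of the stage.
\end{itemize}
These three states occur at no other time. By adding a clock, we ensure that some counter is unbounded along the run.

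Consider tuples $\theta=(h_1,\dots,h_r,\sigma,c)$ with $h_i\in\{0,1,2,*\}$, $\sigma\subseteq Q$ and $c\in\{0,1\}$. A state $s\in\sigma$ is \emph{live} in $\theta$ unless $s=\sexit$ and $c=1$. We call $\theta$ a \emph{tile} if
\begin{itemize}
\item[(T1)] $s_0\in\sigma$ whenever all the $h_i$ are $*$;
\item[(T2)] $s'\in\sigma$ whenever a live state carries $\mathrm{test}(i,s',s'')$ and $h_i=*$.
\end{itemize}
Let $T$ be the set of tiles. Let $N_i$ consist of the pairs $(\theta,\theta')$ of tiles such that
\begin{itemize}
\item[(N1)] $(h_i,h_i')$ is one of $(0,1),(1,2),(2,0),(2,*),(*,0)$; $h_j=h_j'$ for $j\neq i$; and $c=c'$ if $i\ne4$;
\item[(N2)] if a state live in $\theta$ carries $\mathrm{inc}(i,s')$, then $h_i'\ne*$ and $s'\in\sigma'$;
\item[(N3)] if a state live in $\theta'$ carries $\mathrm{test}(i,s',s'')$ and $h_i'\ne*$, then $s''\in\sigma$.
\end{itemize}

Let $G=\{a_1,b_1,\dots,a_r,b_r\}$. We say that $a_i$ and $b_i$ have \emph{direction} $i$.

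\begin{defn}
The condition $\Phi=\Phi(\D)$ has the following unknowns:
\begin{itemize}
\item $\tau$, and $\tau_i,\tau_i'$ for $1\le i\le r$, with domain $T$;
\item $q_1,q_2,q_3,y'$ with domain $\{0,1\}$, and $y$ with domain $\{1,2,3\}$;
\item for each $g\in G$, an unknown $E_g$ with domain $T\times T$, and the nine unknowns of a copy of $\MS$. We call its entries $(1,2)$ and $(2,1)$ respectively $X_g$ and $Z_g$.
\end{itemize}
Its constraints are these, where $\sigma$ and $c$ refer to the value of $\tau$.
\begin{itemize}
\item[(C1)] The constraints of each copy of $\MS$.
\item[(C2)] The free constraints on $(X_g,E_g)$, on $(X_g,X_{g'})$ when $g$ and $g'$ have different directions, and on $(X_g,q_j)$ when the direction of $g$ is not $j$.
\item[(C3)] A constraint on $(Z_g,E_g,v,w)$ whose relation consists of all tuples
$$(+1,(\theta,\theta'),\theta,\theta')\quad\text{and}\quad(-1,(\theta,\theta'),\theta',\theta).$$
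Here $(v,w)=(\tau,\tau_i')$ if $g=b_i$, and $(v,w)=(\tau_i',\tau_i)$ if $g=a_i$.
\item[(C4)] The constraint $N_i$ on $(\tau,\tau_i)$, for each $i$.
\item[(C5)] For $j=1,2,3$, a constraint on $(\tau,y',q_j)$: if $\seq\in\sigma$, then $q_j=y'$.
\item[(C6)] For $j=1,2,3$, a constraint on $(\tau,y,q_j)$: if $\scl\in\sigma$ and $c=1$, then $q_j=1$ exactly when $y=j$.
\end{itemize}
\end{defn}

\subsection*{Representations}

Fix a representation of $\Phi$ on a space $H$ of dimension $d$ prime to $3$, over a field of characteristic not $2$. Let $X_g$ also denote the involution attached to that unknown, and put $U_i=X_{a_i}X_{b_i}$. By (C2), the $U_i$ commute with each other, and $U_i$ commutes with $P_{q_j}(1)$ for $i\neq j$.

\begin{claim}
$U_iP_\tau(\theta)U_i^{-1}=P_{\tau_i}(\theta)$ for every tile $\theta$.
\end{claim}
\begin{proof}
Take $g,v,w$ as in (C3). Let $E^1$ and $E^2$ be the sums of the idempotents $P_{E_g}(\cdot)$ over the pairs with first, respectively second, entry $\theta$. Then
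\begin{align*}
P_v(\theta)&=P_{Z_g}(+1)E^1+P_{Z_g}(-1)E^2,\\
P_w(\theta)&=P_{Z_g}(-1)E^1+P_{Z_g}(+1)E^2.
\end{align*}
Conjugation by $X_g$ fixes $E^1$ and $E^2$, by (C2). It exchanges $P_{Z_g}(+1)$ and $P_{Z_g}(-1)$, by Example~\ref{ex:pauli}. So it sends $P_v(\theta)$ to $P_w(\theta)$. Apply this to $b_i$ and then to $a_i$.
\end{proof}

For a \emph{cell} $\bx\in\Z^r$ put $U^{\bx}=U_1^{x_1}\cdots U_r^{x_r}$. For a property $\varphi$ of the values of an unknown $v$, write
$$[\varphi]_{\bx}=U^{\bx}\Bigl(\sum_{a\text{ satisfying }\varphi}P_v(a)\Bigr)U^{-\bx}.$$
The letters $h_i,\sigma,c$ refer to $v=\tau$. By the claim, $\tau_i$ at $\bx$ has the same idempotents as $\tau$ at $\bx+\be_i$, where $\be_i$ is the $i$-th unit vector. We shall use the following principle. If, within one constraint, properties $\varphi_1,\dots,\varphi_k$ together imply $\psi$, then a vector fixed by every $[\varphi_j]_{\bx}$ is fixed by $[\psi]_{\bx}$.

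By (N1), $[h_i=a]_{\bx}$ depends only on $x_i$, and $[c=1]_{\bx}$ only on $x_4$. By (C2), $[q_j=1]_{\bx}$ depends only on $x_j$. We can thus write
$$L_i(x_i)=[h_i=*]_{\bx},\qquad C(x_4)=[c=1]_{\bx},\qquad Q_j(x_j)=[q_j=1]_{\bx}.$$
The unknowns $\tau$ and $q_j$ share a constraint. Choosing a suitable cell, we see that
\begin{equation}\label{eq:comm}
\text{$Q_j(m)$ commutes with $C(m')$, and with $L_i(m')$ for $i\ne j$,}
\end{equation}
for all integers $m,m'$. Define
$$H_0=\bigcap_{i=1}^r\operatorname{im}L_i(0),\qquad H_{n+1}=H_n\cap\ker C(n).$$

\begin{claim}\label{cl:corner}
$\dim H_0\equiv d\pmod 3$, and $\dim H_0<d$.
\end{claim}
\begin{proof}
Let $V_i=\bigcap_{j\le i}\operatorname{im}L_j(0)$, with $V_0=H$. The space $V_{i-1}$ is invariant under $U_i^{\pm1}$ and under the four idempotents $[h_i=a]_{\mathbf0}$. By (N1),
$$[h_i=0]_{\mathbf0}=[h_i=1]_{\be_i}\quad\text{and}\quad[h_i=1]_{\mathbf0}=[h_i=2]_{\be_i}.$$
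So the idempotents for $a=0,1,2$ have equal ranks on $V_{i-1}$. The fourth has image $V_i$. Hence $\dim V_{i-1}\equiv\dim V_i\pmod3$ for every $i$.

Also $L_1(0)L_1(1)=0$, by (N1). These two idempotents are conjugate, so $L_1(0)\ne1$.
\end{proof}

\begin{claim}\label{cl:run}
Let $\xi\in H_n$, and let $(s,\bx)$ occur in one of the stages $0,\dots,n$. Then $[s\in\sigma]_{\bx}\xi=\xi$, and $L_i(m)\xi=0$ whenever $1\le m\le x_i$.
\end{claim}
\begin{proof}
We use induction along the run. The initial configuration is covered by (T1).

Suppose the claim holds for $(s,\bx)$ and that this is not the last configuration of stage $n$. If $s=\sexit$, then $x_4<n$, so $C(x_4)\xi=0$. In all cases, then, $\xi$ is fixed by $[s\text{ is live}]_{\bx}$.

If $s$ carries $\mathrm{inc}(i,s')$, then (N2) gives both $L_i(x_i+1)\xi=0$ and $[s'\in\sigma]_{\bx+\be_i}\xi=\xi$. Now let $s$ carry $\mathrm{test}(i,s',s'')$. If $x_i=0$, then $L_i(0)\xi=\xi$ and (T2) applies. If $x_i>0$, then $L_i(x_i)\xi=0$ and (N3) applies to the cells $\bx-\be_i$ and $\bx$.
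\end{proof}

\begin{claim}\label{cl:stop}
There is an $n_0$ such that $H_{n_0}=0$ and all the stages before $n_0$ are finite.
\end{claim}
\begin{proof}
If some stage $n_0$ is infinite, let $\xi\in H_{n_0}$. Otherwise choose $n_0$ with $H_{n_0}=\bigcap_nH_n$, and again let $\xi\in H_{n_0}$. In both cases Claim~\ref{cl:run} applies to the whole run.

Let $x_i$ be an unbounded counter. Then $L_i(m)\xi=0$, that is $L_i(0)U_i^{-m}\xi=0$, for all $m\ge1$. As $H$ has finite dimension, the identity is a linear combination of these powers $U_i^{-m}$. Hence $\xi=L_i(0)\xi=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold}(b)]
By Claims~\ref{cl:corner} and \ref{cl:stop}, there is a finite stage $n$ such that $H_n/H_{n+1}$ has dimension prime to $3$ and less than $d$. We construct a representation of $\Delta_n$ on this space.

Let $j$ be an unknown of $\Delta_n$ and let $\xi\in H_n$. At the cell $\bx$ where stage $n$ enters $\seq$ for $j$, Claim~\ref{cl:run} and (C5) give
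$$Q_1(j)\xi=Q_2(j)\xi=Q_3(j)\xi=[y'=1]_{\bx}\xi.$$
Each $L_i(0)$ commutes with at least one of $Q_1(j),Q_2(j)$, by \eqref{eq:comm}, and so it fixes this vector. Each $C(m)$ that kills $\xi$ kills it too. Thus $H_n$ and $H_{n+1}$ are invariant under $Q_1(j),Q_2(j),Q_3(j)$, and all three induce the same idempotent $e_j$ on $H_n/H_{n+1}$.

Let $(j_1,j_2,j_3)$ be a clause of $\Delta_n$, and let $\bx$ be the cell where stage $n$ enters $\scl$ for it. Put $Y_i=[y=i]_{\bx}$. For $\xi\in H_n$, the vector $C(n)\xi$ is fixed by $[\scl\in\sigma]_{\bx}$ and by $[c=1]_{\bx}$. So \eqref{eq:comm} and (C6) give
$$C(n)Q_i(j_i)\xi=Q_i(j_i)C(n)\xi=Y_iC(n)\xi\qquad(i=1,2,3).$$
The injection $H_n/H_{n+1}\to H$ induced by $C(n)$ therefore intertwines $e_{j_i}$ with $Y_i$. The $Y_i$ are pairwise orthogonal with sum $1$, and hence so are the $e_{j_i}$.
\end{proof}

\subsection*{Terms}

Now let $\V$ be a variety that realizes $\MS$ and $\Delta_n$. We must show that it realizes $\Phi$.

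Let $F(D)$ be the free algebra of $\V$ on $D$. For $s\in F(B)$ and a map $S\colon B\to F(D)$, let $s[S]\in F(D)$ be the result of substituting $S(\beta)$ for each generator $\beta$. Then
\begin{equation}\label{eq:bind}
\pi(s[S])=s[\beta\mapsto\pi S(\beta)]\quad\text{and}\quad(\rho s)[S]=s[S\circ\rho].
\end{equation}
For $s\in F(B)$ and $t\in F(D)$ put
$$s\otimes t=s[\beta\mapsto t[\delta\mapsto(\beta,\delta)]]\in F(B\times D).$$
This product is associative, and $\pi s\otimes\rho t=(\pi\times\rho)(s\otimes t)$.

Fix a realization of $\MS$. Let $\chi$ and $z$ be its terms at the entries $(1,2)$ and $(2,1)$. Put $W_k=\{+1,-1\}^k$ and $\zeta_k=z^{\otimes k}\in F(W_k)$, where $\zeta_0$ is the generator.

\begin{defn}
A \emph{flip} of $W_k$ is either the map $(\varepsilon,w)\mapsto(-\varepsilon,w)$ or, if $k\ge2$, a map $(\varepsilon,w)\mapsto(\varepsilon,g_\varepsilon w)$ where $g_{+1}$ and $g_{-1}$ are flips of $W_{k-1}$.
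\end{defn}

A flip $g$ is an involution without fixed points. We write $W_k/g$ for its set of orbits and $\langle w\rangle$ for the orbit of $w$.

\begin{lemma}\label{lem:flip}
For each flip $g$ of $W_k$ there are a map $\epsilon_g\colon W_k\to\{\pm1\}$ with $\epsilon_g(gw)=-\epsilon_g(w)$, and maps $F(B)\to F(B\times W_k/g)$, written $s\mapsto s^g$, such that
\begin{itemize}
\item[(i)] $(\pi s)^g=(\pi\times\id)s^g$;
\item[(ii)] $z^g$ is the image of $\zeta_k$ under $w\mapsto(\epsilon_g(w),\langle w\rangle)$;
\item[(iii)] if $s$ has the same trace as $z$, then $s^g$ and $\zeta_k$ have the same image in $F(W_k/g)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a flip of the first kind, identify $W_k/g$ with $W_{k-1}$. Put $\epsilon_g(\varepsilon,w)=\varepsilon$ and $s^g=s\otimes\zeta_{k-1}$.

For one of the second kind, $W_k/g$ is the disjoint union of the sets $W_{k-1}/g_\varepsilon$. Put $\epsilon_g(\varepsilon,w)=\epsilon_{g_\varepsilon}(w)$ and $s^g=z[\varepsilon\mapsto s^{g_\varepsilon}]$, where the terms $s^{g_\varepsilon}$ are taken in the corresponding disjoint sets of generators.

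Parts (i) and (ii) follow by induction, using \eqref{eq:bind}. For (iii), apply (i) to $s$ and to $z$ with $\pi$ a map onto a point, and use (ii).
\end{proof}

The flips in the next lemma are those of the Gray code.

\begin{lemma}\label{lem:gray}
There are flips $a,b$ of $W_k$ such that every cycle of $ba$ has length $2^{k-1}$.
\end{lemma}
\begin{proof}
Let $a^{(k)}$ change the first sign, and let $b^{(1)}=a^{(1)}$. Let $b^{(k+1)}$ act as $b^{(k)}$ on the half with first sign $+1$, and as $a^{(k)}$ on the other half.

On the first half, $b^{(k+1)}$ and $a^{(k+1)}b^{(k+1)}a^{(k+1)}$ act as $b^{(k)}$ and $a^{(k)}$. By induction, $a=a^{(k)}$ and $b=b^{(k)}$ generate a transitive group on $W_k$. Their edges thus form one alternating cycle of length $2^k$, and $ba$ moves two steps along it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold}(a)]
We proceed in four steps.

\emph{Step 1: a common trace.} We may assume that all the terms realizing $\Delta_n$, witnesses included, have the same trace $u$. Indeed, split the symbols into the connected components determined by the identities. The terms in the $j$-th component have a common trace $u_j$. Replace each such term $t$ by
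$$u_1\cdots u_{j-1}\,t(u_{j+1}\cdots u_l(x_a):a\in D),$$
where $l$ is the number of components. This preserves the identities and makes every trace $u_1\cdots u_l$.

For $\alpha\in D$ write $\overline\alpha=u(\alpha)\in F(D)$. Let $t_j\in F(\{0,1\})$ realize the unknown $j$ of $\Delta_n$, and put $t_j=\overline0$ if $j$ is not an unknown of $\Delta_n$.

\emph{Step 2: a torus.} Let $N$ be a power of $4$ that exceeds $1$ and all the counter values up to the end of stage $n$. Identify $\Z/N$ with $\{0,\dots,N-1\}$. For $\bx\in(\Z/N)^r$ define $\theta(\bx)$ as follows:
\begin{itemize}
\item $h_i=*$ if $x_i=0$, and otherwise $h_i=(x_i-1)\bmod3$;
\item $\sigma$ is the set of states $s$ such that $(s,\bx)$ occurs in stages $0,\dots,n$;
\item $c=1$ exactly when $x_4=n$.
\end{itemize}
Since $N\equiv1\pmod3$, the pairs $(\theta(\bx),\theta(\bx+\be_i))$ satisfy (N1). The last configuration of stage $n$ is not live, and the successor of every earlier one is recorded. So each $\theta(\bx)$ is a tile and $(\theta(\bx),\theta(\bx+\be_i))\in N_i$.

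Put $S_\tau(\bx)=\overline{\theta(\bx)}$ and $S_{q_j}(\bx)=t_{x_j}$. Let $S_{y'}(\bx)=t_{x_1}$ if $\seq\in\sigma$, and $\overline0$ otherwise. If $\scl\in\sigma$ and $c=1$, then $(x_1,x_2,x_3)$ is a clause of $\Delta_n$. In that case let $S_y(\bx)\in F(\{1,2,3\})$ be its witness, with the tuples of the clause indexed by the position of their $1$. Otherwise let $S_y(\bx)=\overline1$.

At each cell these terms satisfy (C5) and (C6). For (C6), in the first case a witness is the image of $S_y(\bx)$ under $i\mapsto(\theta(\bx),i,\delta_{ij})$, with $\delta_{ij}$ the Kronecker symbol. In the second case it is the image of $t_{x_j}$ under $\beta\mapsto(\theta(\bx),1,\beta)$. For (C5), take the image of $t_{x_j}$ under $\beta\mapsto(\theta(\bx),\beta,\beta)$ if $\seq\in\sigma$, and under $\beta\mapsto(\theta(\bx),0,\beta)$ if not.

\emph{Step 3: combining the cells.} Choose $k$ with $2^{k-1}=N$, put $W=W_k$, and take $a,b$ from Lemma~\ref{lem:gray}. There is a map $\pos\colon W\to\Z/N$ with $\pos(baw)=\pos(w)+1$. Let $\Omega=W^r$, extend $\pos$ coordinatewise, and let $a_i,b_i$ act on $\Omega$ as $a,b$ in the $i$-th coordinate.

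Put $\zeta=\zeta_k^{\otimes r}\in F(\Omega)$. For $g=a_i$ define
$$s^g=\zeta_k^{\otimes(i-1)}\otimes s^a\otimes\zeta_k^{\otimes(r-i)}\in F(B\times\Omega/g),\qquad\epsilon_g(\omega)=\epsilon_a(\omega_i),$$
and similarly for $g=b_i$. The conclusions of Lemma~\ref{lem:flip} then hold with $\Omega$ and $\zeta$ in place of $W_k$ and $\zeta_k$.

Regard the maps of Step 2 as maps on $\Omega$, by composing with $\pos$. Put
$$S_{\tau_i'}(\omega)=S_\tau(b_i\omega),\qquad S_{\tau_i}(\omega)=S_{\tau_i'}(a_i\omega)=\overline{\theta(\pos(\omega)+\be_i)}.$$
For $g,v,w$ as in (C3) there is thus a map $\vartheta\colon\Omega\to T$ with $S_v(\omega)=\overline{\vartheta(\omega)}$ and $S_w(\omega)=\overline{\vartheta(g\omega)}$. Write the $g$-orbit of $\omega$ as $\{\omega^+,\omega^-\}$, where $\epsilon_g(\omega^\pm)=\pm1$, and put
$$S_{E_g}(\omega)=\overline{(\vartheta(\omega^+),\vartheta(\omega^-))}.$$

We can now realize the unknowns of $\Phi$. An unknown $v$ outside the magic squares is realized by $\zeta[S_v]$. An entry of the $g$-th square is realized by
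$$s^g[(\beta,o)\mapsto\overline\beta],$$
where $s$ is the term at that entry in our fixed realization of $\MS$.

\emph{Step 4: the constraints.} By Lemma~\ref{lem:flip}(i) and \eqref{eq:bind}, the map $s\mapsto s^g[(\beta,o)\mapsto\overline\beta]$ commutes with every $\pi$. This gives (C1).

By Lemma~\ref{lem:flip}(ii), the term for $Z_g$ is $\zeta[S_{Z_g}]$, where $S_{Z_g}(\omega)=\overline{\epsilon_g(\omega)}$. Each of the constraints (C3)--(C6) holds for the terms $S_v(\omega)$ at every $\omega$. For (C3) and (C4) the witness is $\overline\rho$, with $\rho$ the evident tuple of the relation. For (C5) and (C6) it was given in Step 2. Substituting these witnesses into $\zeta$ gives witnesses for the terms $\zeta[S_v]$.

It remains to check (C2). Let $v$ be $E_g$, or $q_j$ with $j$ different from the direction of $g$. Then $S_v$ is constant on the orbits of $g$, and its values have trace $u$. Consider
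$$\chi^g\bigl[(\beta,o)\mapsto S_v(o)[\delta\mapsto(\beta,\delta)]\bigr]\in F(\{\pm1\}\times D_v).$$
Its first projection is the term for $X_g$. Its second projection is $\zeta[S_v]$, by Lemma~\ref{lem:flip}(iii), since $\chi$ and $z$ have the same trace. So it is a witness for $(X_g,v)$.

Finally, let $g$ and $g'$ have directions $i\ne i'$. Form the product of $r$ factors with $\chi^a$ or $\chi^b$, according to $g$, in place $i$, the corresponding term for $g'$ in place $i'$, and $\zeta_k$ elsewhere. A generator of this product carries a sign $\beta$ in place $i$ and a sign $\beta'$ in place $i'$. Substitute $\overline{(\beta,\beta')}$ for it.

The first projection of the result depends on the factor in place $i'$ only through its trace. By Lemma~\ref{lem:flip}(iii), that trace is the trace of $\zeta_k$. So the first projection is the term for $X_g$. In the same way, the second is the term for $X_{g'}$. This is a witness for $(X_g,X_{g'})$, and $\V$ realizes $\Phi$.
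\end{proof}

\section*{Concluding remarks}

We have not determined whether linear idempotent conditions obey the distributive law when they are compared on arbitrary varieties. The obstacle is that $\A^\Delta$ need not be idempotent when $\A$ is. In Lemma~\ref{lem:core} we restored idempotence by iterating a unary term, and this used finiteness.

Theorem~\ref{thm:univ} concerns order and joins only, and the varieties that it produces are not idempotent. We do not know which c.e.\ distributive lattices embed into $\HH$ with meets preserved as well. Nor do we know whether Theorem~\ref{thm:univ} has an analogue for linear idempotent varieties.

\end{document}
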